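\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
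\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}

\title[A de Finetti theorem for noncommutative Markov processes]
{A de Finetti theorem for noncommutative Markov processes and the
Thompson monoid $F^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a sequence of noncommutative random variables is a stationary Markov
process if and only if it is partially spreadable for a representation of the
Thompson monoid $F^+$ which is maximal relative to the sequence. This extends the
classical de Finetti theorem of K\"ostler, Krishnan and Wills to arbitrary von
Neumann algebras with faithful normal states, and it holds for the Thompson group
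$F$ as well. The proof extends every shifted tower of commuting squares to a
representation of $F^+$. This also characterizes maximal partial spreadability,
which we prove to be undecidable, already for Markov processes given by finitely
many rational matrices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

This paper determines which noncommutative stationary processes arise from
representations of the Thompson monoid
\[
F^+=\langle g_0,g_1,\ldots\mid g_kg_\ell=g_{\ell+1}g_k
\text{ for }0\le k<\ell\rangle^+ .
\]
Our aim is a de Finetti theorem for Markov processes which is an equivalence and
which needs no commutativity, no traciality and no special form of the dynamics.

The theorems of de Finetti and Ryll-Nardzewski describe conditionally i.i.d.\
sequences by invariance of their distribution, and Diaconis and Freedman
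\cite{DF80} obtained such a description for mixtures of recurrent Markov chains.
In noncommutative probability, spreadability still implies conditional independence
\cite{Ko10}, and it can be expressed by representations of a quotient of $F^+$
\cite{EGK17}. Del Vecchio and Rossi \cite{DR26} recently obtained an equivalence
on the side of independence by weakening spreadability. On the Markov side,
K\"ostler, Krishnan and Wills \cite{KKW} introduced the invariance principles in
(i) and (ii) below. We give a name to the intermediate condition (iii), which
occurs as a hypothesis in \cite[Theorem 4.3.4]{KKW}. For a sequence $\iota$ we write
$\cA_I=\bigvee_{n\in I}\iota_n(\cA)$; further terminology is recalled in
Section~\ref{sec:prelim}.

\begin{Definition}\label{def:ps}
Let $\iota=(\iota_n)_{n\ge0}$ be a sequence of random variables defined on
$(\cA,\varphi)$. An \emph{implementation} of $\iota$ consists of a copy of $\iota$
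with the same distribution in a probability space $(\cM,\psi)$, again denoted by
$\iota$, and a representation $\rho\colon F^+\to\End(\cM,\psi)$ with
\[
\rho(g_n)\iota_0=\iota_0,\qquad \iota_n=\rho(g_0^n)\iota_0\qquad(n\ge1).
\]
Put $\cM_n=\bigcap_{k>n}\cM^{\rho(g_k)}$. The sequence $\iota$ is called
\begin{enumerate}
\item[(i)] \emph{partially spreadable} if it has an implementation;
\item[(ii)] \emph{maximal partially spreadable} if it has an implementation with
$\cM_0=\iota_0(\cA)$;
\item[(iii)] \emph{relatively maximal partially spreadable} if it has an
implementation with $E_{\cM_0}(\cA_{[0,\infty)})=\iota_0(\cA)$.
\end{enumerate}
We call the implementations in (ii) and (iii) maximal and relatively maximal.
\end{Definition}

The main theorem of \cite{KKW} says that a classical sequence with values in a
standard Borel space is maximal partially spreadable exactly if it is a stationary
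Markov sequence. For general von Neumann algebras, \cite{KKW} proves that (ii) and
(iii) imply Markovianity. Representations are constructed there, and in the sequel
\cite{KK22} on the group $F$, for tensor dilations and for certain couplings to
spreadable Bernoulli shifts. We prove the converse for all Markov processes.

\begin{Theorem}\label{thm:A}
For any sequence $\iota$ of noncommutative random variables the following are
equivalent:
\begin{enumerate}
\item[(a)] $\iota$ is relatively maximal partially spreadable;
\item[(b)] $\iota$ is a stationary Markov process;
\item[(c)] $\iota$ has a relatively maximal implementation which comes from a
representation $F\to\Aut(\cM,\psi)$ of the Thompson group.
\end{enumerate}
If $\iota$ is pyramidally generated, in particular if $\cA_{[0,\infty)}$ is
commutative, these conditions are also equivalent to each of the following:
\begin{enumerate}
\item[(d)] $\iota$ is maximal partially spreadable;
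\item[(e)] $\iota$ is a stationary Markov sequence in the one-step sense.
\end{enumerate}
\end{Theorem}

In the commutative case the implementation can be taken commutative, so that the
classical theorem is recovered, in its algebraic form and without separability
assumptions. The tool behind Theorem~\ref{thm:A} is an extension theorem for the
following objects.

\begin{Definition}
A \emph{commuting tower} consists of a probability space $(\cN,\psi)$, an
endomorphism $\alpha\in\End(\cN,\psi)$ and $\psi$-conditioned subalgebras
$\cN_0\subset\cN_1\subset\cdots\subset\cN$ such that
\[
E_{\cN_{n+1}}\,\alpha=\alpha\,E_{\cN_n}\qquad(n\ge0).
\]
We call $\cN_0$ its \emph{base}.
\end{Definition}

In other words, $\alpha(\cN)$ and $\cN_{n+1}$ form a commuting square over
$\alpha(\cN_n)$. By \cite[Subsection 4.2]{KKW}, the fixed point algebras of a
generating representation of $F^+$ form such a tower. We show that the relations of
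$F^+$ impose nothing more.

\begin{Theorem}\label{thm:B}
Every commuting tower $(\cN,\psi,\alpha,(\cN_n))$ admits an embedding
$(\cN,\psi)\subset(\cM,\psi)$ and a representation $\rho\colon F^+\to\End(\cM,\psi)$
such that
\[
\rho(g_0)|_{\cN}=\alpha,\qquad \cM_0=\cN_0,\qquad
\cM_n=\cM^{\rho(g_{n+1})},\qquad E_{\cM_n}|_{\cN}=E_{\cN_n}\quad(n\ge0).
\]
If $(\cN,\psi)$ is tracial, is commutative, or has separable predual, then
$(\cM,\psi)$ can be chosen likewise.

Consequently, a sequence $\iota$ is maximal partially spreadable if and only if it
has the distribution of $(\alpha^n\kappa)_{n\ge0}$, where $\kappa$ maps
$(\cA,\varphi)$ isomorphically onto the base of a commuting tower.
\end{Theorem}

One application is that the transition operators of maximal partially spreadable
sequences are exactly the factorizable Markov maps (Corollary~\ref{cor:fact}).

The criterion in Theorem~\ref{thm:B} involves a tower which may be larger than the
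algebra generated by $\iota$. It is natural to ask for a test for maximality which
can be carried out on the sequence itself. Our last result rules out any effective
test of this kind.

\begin{Theorem}\label{thm:C}
There is a computable sequence of stationary Markov processes in the hyperfinite
$\mathrm{II}_1$ factor, each given by finitely many rational matrices and each with
finite-dimensional commutative $\cA$ and transition operator $\varphi(\cdot)1$, for
which no algorithm decides maximal partial spreadability. The maximal partially
spreadable members do not even form a recursively enumerable set.
\end{Theorem}

In particular the word `relatively' cannot be dropped from
Theorem~\ref{thm:A}(a), in line with the expectation expressed in \cite{KKW}.
We also find a maximal partially spreadable sequence in a hyperfinite algebra for
which every maximal implementation contains a counterexample to Connes' embedding
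problem (Corollary~\ref{cor:CEP}).

Several ideas come from earlier work. Iterated amalgamated free products were used
for Markov dilations by Anantharaman-Delaroche \cite{AD06} and by Haagerup and Musat
\cite{HM11}. Actions of $F$ on direct limits are central to the work of Jones
\cite{Jo18}. The processes in Theorem~\ref{thm:C} are modelled on Bell experiments:
Markovianity plays the role of the no-signalling condition \cite{PR94}, and a
commuting tower supplies a noncommutative hidden variable. The passage from
synchronous correlations to projections and traces follows Paulsen et
al.\ \cite{PSSTW}. Slofstra \cite{Sl20} encoded word problems in nonlocal games by
means of a central sign, and Fu, Miller and Slofstra \cite{FMS21} proved that
membership in the sets of quantum correlations is undecidable. We need control of
all moments of pairs of projections, and so give a direct reduction.

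The paper is organized as follows. Section~\ref{sec:prelim} collects notation and
standard facts. Section~\ref{sec:ext} constructs representations from commuting
towers and proves Theorem~\ref{thm:B}. Section~\ref{sec:deF} derives
Theorem~\ref{thm:A}, its bilateral version and the description of transition
operators. Section~\ref{sec:undec} proves Theorem~\ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Thompson monoid and the Thompson group}
The group $F$ has the same presentation as the monoid $F^+$. The monoid embeds in
the group, and $F=(F^+)^{-1}F^+$; see \cite[Subsection 2.1]{KKW}. For a
representation $\rho$ of $F^+$ or $F$ we write $\alpha_k=\rho(g_k)$ and
$\cM_n=\bigcap_{k>n}\cM^{\alpha_k}$.

\subsection{Probability spaces and Markov processes}
A \emph{probability space} $(\cM,\psi)$ is a von Neumann algebra with a faithful
normal state. A von Neumann subalgebra $\cB$ is \emph{$\psi$-conditioned} if it is
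invariant under the modular group $\sigma^\psi$. Equivalently, there is a
$\psi$-preserving conditional expectation $E_\cB$ onto it \cite{Ta72}. This
expectation commutes with $\sigma^\psi$ and acts on $L^2(\cM,\psi)$ as an orthogonal
projection.

An \emph{embedding}, or \emph{random variable}, is a unital normal injective
$*$-homomorphism $\theta$ between probability spaces which preserves the states and
intertwines the modular groups. Its $L^2$-adjoint $\theta^*$ restricts to a unital
completely positive map between the algebras, and $\theta\theta^*$ is the
conditional expectation onto the range. The embeddings of $(\cM,\psi)$ into itself
form the monoid $\End(\cM,\psi)$, with group of units $\Aut(\cM,\psi)$.

We use two standard facts. Families with the same $*$-moments generate isomorphic
probability spaces. A directed system of embeddings has an inductive limit, in which
each term is embedded. (The limit state is a KMS state for the limit of the modular
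groups, and so is faithful on its GNS von Neumann algebra.)

A sequence $\iota$ is \emph{stationary} if $(\iota_{n+1})_{n\geq 0}$ has the same
mixed moments as $(\iota_n)_{n\geq0}$. Then $\iota_n=\alpha^n\iota_0$ for an
endomorphism $\alpha$ of $\cA_{[0,\infty)}$. The inductive limit along $\alpha$ gives
the \emph{bilateral extension} $(\iota_n)_{n\in\Zset}$, on which $\alpha$ is an
automorphism. Put $P_I=E_{\cA_I}$. Following \cite{Ku85,KKW}, a stationary sequence
is a \emph{stationary Markov process} if
\begin{equation}\label{eq:markov}
P_{[0,n]}(\cA_{[n,\infty)})\subset\cA_{[n,n]}\qquad(n\ge0).
\end{equation}
Shifting by $-n$ and using $P_{[-n,0]}\to P_{(-\infty,0]}$, we see that
\eqref{eq:markov} is equivalent to
\begin{equation}\label{eq:markov-bi}
P_{(-\infty,0]}(\cA_{[0,\infty)})\subset\cA_{[0,0]}
\end{equation}
in the bilateral extension. The \emph{transition operator} is $T=\iota_0^*\iota_1$.
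A stationary sequence is a \emph{Markov sequence in the one-step sense} if
$P_{[0,n]}\iota_{n+1}=\iota_nT$ for all $n\geq0$. This follows from
\eqref{eq:markov}. Finally, $\iota$ is \emph{pyramidally generated} if for all
$n,p\ge0$ the elements
\begin{equation}\label{eq:pyr}
\iota_n(a_0)\cdots\iota_{n+p-1}(a_{p-1})\,\iota_{n+p}(c)\,
\iota_{n+p-1}(b_{p-1})\cdots\iota_n(b_0)
\end{equation}
are weak*-total in $\cA_{[n,n+p]}$.

\subsection{Amalgamated products}\label{sub:afp}
Let $\cB\subset\cN$ be $\psi$-conditioned and put $E=E_\cB$. The reduced amalgamated
free product of countably many copies of $\cN$ over $\cB$ is a probability space
$(\tN,\psi)$ generated by embeddings $\lambda_j\colon\cN\to\tN$, $j\in\Nset_0$,
which agree on $\cB$; see \cite[Section 3.8]{VDN92} and, for the modular theory,
\cite[Section 2]{Ue99}. We identify $\cN$ with $\lambda_0(\cN)$. A \emph{reduced word}
of \emph{type} $(j_1,\dots,j_r)$, $r\geq1$, is a product
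\[
x=\lambda_{j_1}(x_1)\cdots\lambda_{j_r}(x_r),\qquad E(x_i)=0,\quad j_i\ne j_{i+1}.
\]
We need the following properties.
\begin{enumerate}
\item[(P1)] If $\cB\subset\cC_j\subset\cN$ are von Neumann subalgebras, then $\cB$
and the reduced words with $x_i\in\cC_{j_i}$ span a weak*-dense $*$-subalgebra of
$\bigvee_j\lambda_j(\cC_j)$.
\item[(P2)] Reduced words are orthogonal to $\cB$, and reduced words of different
types are orthogonal. For reduced words $x,y$ of the same type,
\[
E_\cB(y^*x)=E\big(y_r^*\cdots E\big(y_2^*E(y_1^*x_1)x_2\big)\cdots x_r\big).
\]
\end{enumerate}
If $\psi$ is tracial on $\cN$, then it is tracial on $\tN$.

For commutative $\cN$ we use instead the conditionally independent product. It is
the GNS algebra of the state $\bigotimes_jx_j\mapsto\psi(\prod_jE(x_j))$ on the
algebraic tensor product of the copies. It is commutative, and it satisfies (P1)
and (P2) when reduced words are required to have $j_1<\dots<j_r$. The arguments of
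Section~\ref{sec:ext} apply to both products.

Suppose that $\theta\colon\cN\to\cN'$ is an embedding with $E_{\cB'}\theta=\theta E_\cB$,
and that $f\colon\Nset_0\to\Nset_0$ is strictly increasing. Then:
\begin{enumerate}
\item[(P3)] There is a unique embedding $\tN\to\tN'$ with
$\lambda_j(x)\mapsto\lambda'_{f(j)}(\theta x)$.
\end{enumerate}
Indeed, this assignment respects the expansion of a product into an element of
$\cB$ and reduced words. Hence it preserves moments by (P2). It intertwines the
modular groups because it does so on generators.

\section{Representations of $F^+$ from commuting towers}\label{sec:ext}

\subsection{Commuting towers}
We begin with the easy direction, which is essentially contained in
\cite[Section 4]{KKW}. The short proofs are included.

\begin{Lemma}\label{lem:rep-tower}
For every representation $\rho\colon F^+\to\End(\cM,\psi)$, the data
$(\cM,\psi,\alpha_0,(\cM_n))$ form a commuting tower.
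\end{Lemma}

\begin{proof}
Fixed point algebras of endomorphisms are conditioned. For $k\ge1$ we have
$\alpha_0\alpha_k=\alpha_{k+1}\alpha_0$, so $\alpha_0(\cM_n)\subset\cM_{n+1}$. Taking
adjoints gives $\alpha_k^*\alpha_0^*=\alpha_0^*\alpha_{k+1}^*$. An isometry and its
adjoint have the same fixed vectors, so $\alpha_0^*(\cM_{n+1})\subset\cM_n$. The two
inclusions give
$\alpha_0E_{\cM_n}=E_{\cM_{n+1}}\alpha_0E_{\cM_n}=E_{\cM_{n+1}}\alpha_0$.
\end{proof}

\begin{Lemma}\label{lem:rel-markov}
A relatively maximal partially spreadable sequence is a stationary Markov process.
\end{Lemma}

\begin{proof}
Stationarity is clear. By Lemma~\ref{lem:rep-tower} we have $\cA_{[0,n]}\subset\cM_n$
and $E_{\cM_n}\alpha_0^n=\alpha_0^nE_{\cM_0}$. For $x\in\cA_{[0,\infty)}$ the element
$\alpha_0^nE_{\cM_0}(x)$ lies in $\cA_{[n,n]}$. Hence
\[
P_{[0,n]}\alpha_0^n(x)=P_{[0,n]}E_{\cM_n}\alpha_0^n(x)
=\alpha_0^nE_{\cM_0}(x)\in\cA_{[n,n]}.\qedhere
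\]
\end{proof}

The tower condition can be checked one level at a time.

\begin{Lemma}\label{lem:local}
Let $\alpha\in\End(\cN,\psi)$, and let $(\cN_n)$ be increasing conditioned subalgebras
which generate $\cN$. If $E_{\cN_{n+1}}\alpha=\alpha E_{\cN_n}$ holds on $\cN_{n+1}$ for
each $n$, then these data form a commuting tower.
\end{Lemma}

\begin{proof}
Write $E_n=E_{\cN_n}$. For $x\in\cN_m$ with $m>n+1$,
\[
E_{n+1}\alpha(x)=E_{n+1}E_m\alpha(x)=E_{n+1}\alpha(E_{m-1}x).
\]
By induction on $m$ this equals $\alpha E_n(x)$. Normality finishes the proof.
\end{proof}

\subsection{Adjoining one generator}
A \emph{filtered space} is a probability space $\cN$ with increasing conditioned
subalgebras $(\cN_n)_{n\ge0}$; we write $E_n=E_{\cN_n}$. An embedding
$\theta\colon\cN\to\cN'$ of filtered spaces is \emph{$k$-admissible} if
\[
E'_{n+1}\theta=\theta E_n\qquad(n\ge k).
\]
For $k\ge0$ let $\Phi_k(\cN)=\tN$ be the amalgamated product of
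Subsection~\ref{sub:afp} over $\cB=\cN_k$, with the filtration
\[
\tN_n=\cN_n\quad(n\le k),\qquad
\tN_n=\bigvee_{j\ge0}\lambda_j\big(\cN_{\max(n-j,k)}\big)\quad(n\ge k).
\]
Thus the $j$-th copy of $\cN$ is revealed with a delay of $j$ steps. These algebras
are increasing and invariant under the modular group. By (P3) there is a
\emph{shift} $s\in\End(\tN,\psi)$ with $s\lambda_j=\lambda_{j+1}$.

\begin{Proposition}\label{prop:step}
With this notation the following hold.
\begin{enumerate}
\item[(i)] $\tE_n|_\cN=E_n$ for all $n\ge0$.
\item[(ii)] The shift $s$ is $k$-admissible, and its fixed point algebra is $\cN_k$.
\item[(iii)] A $k$-admissible embedding $\theta\colon\cN\to\cN'$ extends to a
$k$-admissible embedding $\tilde\theta\colon\Phi_k(\cN)\to\Phi_{k+1}(\cN')$ with
$\tilde\theta\lambda_j=\lambda_j'\theta$ for all $j$. It maps
$L^2(\Phi_k(\cN))\ominus L^2(\cN)$ into $L^2(\Phi_{k+1}(\cN'))\ominus L^2(\cN')$.
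\end{enumerate}
\end{Proposition}

\begin{proof}
We claim that for $n\ge k$ and every reduced word,
\begin{equation}\label{eq:word}
\tE_n\big(\lambda_{j_1}(x_1)\cdots\lambda_{j_r}(x_r)\big)
=\lambda_{j_1}\big(E_{n_1}x_1\big)\cdots\lambda_{j_r}\big(E_{n_r}x_r\big),
\qquad n_i=\max(n-j_i,k).
\end{equation}
Write $x_i=x_i'+x_i''$ with $x_i'=E_{n_i}x_i$. Both summands are killed by $E_k$.
On expanding, the term with all letters $x_i'$ belongs to $\tN_n$. Every other term
is a reduced word containing a letter $x_i''$. Since $E_k(y^*bx_i'')=0$ for
$y\in\cN_{n_i}$ and $b\in\cN_k$, such a term is orthogonal to $\tN_n$ by (P1) and (P2).
This proves \eqref{eq:word}.

(i) This is clear for $n\le k$. For $n>k$ apply \eqref{eq:word} to the word
$\lambda_0(x-E_kx)$.

(ii) Replacing $(n,j_i)$ by $(n+1,j_i+1)$ leaves $n_i$ unchanged. So
$\tE_{n+1}s=s\tE_n$ on reduced words for $n\geq k$, and both sides are the identity
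on $\cN_k$. The shift raises every entry of a type by one. By (P2), its powers tend
weakly to zero on $L^2(\tN)\ominus L^2(\cN_k)$. Hence its fixed point algebra is
$\cN_k$.

(iii) Since $E'_{k+1}\theta=\theta E_k$, property (P3) provides $\tilde\theta$. It
maps $\cN_k$ into $\cN'_{k+1}$, and reduced words to reduced words of the same type.
Replacing $(n,k)$ by $(n+1,k+1)$ replaces $n_i$ by $n_i+1$, and
$E'_{n_i+1}\theta=\theta E_{n_i}$. So \eqref{eq:word} shows that $\tilde\theta$ is
$k$-admissible. The two orthogonal complements in the statement are the closed spans
of the reduced words of type different from $(0)$, which gives the last assertion.
\end{proof}

\subsection{The extension theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Define filtered spaces by $\cN^{(0)}=\cN$ and $\cN^{(m+1)}=\Phi_m(\cN^{(m)})$, and let
$(\cM,\psi)$ be their inductive limit. Traciality, commutativity and separability
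pass to $\cM$, with the appropriate choice of product. Put $s_0=\alpha$, and let
$s_{m+1}$ be the shift of $\cN^{(m+1)}$.

\emph{The endomorphisms.} The map $s_k\colon\cN^{(k)}\to\cN^{(k)}\subset\cN^{(k+1)}$ is
$k$-admissible. This follows from Proposition~\ref{prop:step}(i), together with the
tower condition if $k=0$ and with Proposition~\ref{prop:step}(ii) if $k\ge1$. An
$m$-admissible map is also $(m+1)$-admissible. Therefore
Proposition~\ref{prop:step}(iii) extends $s_k$ successively to $m$-admissible
embeddings $\cN^{(m)}\to\cN^{(m+1)}$ for all $m\ge k$. In the limit we obtain
$\alpha_k\in\End(\cM,\psi)$.

The $j$-th copy of $\cN^{(m)}$ in $\cN^{(m+1)}$ is given by $\alpha_{m+1}^j$. So the
identity $\tilde\theta\lambda_j=\lambda'_j\theta$ reads
\begin{equation}\label{eq:key}
\alpha_k\alpha_{m+1}^j(x)=\alpha_{m+2}^j\alpha_k(x)
\qquad(x\in\cN^{(m)},\ k\le m,\ j\ge0).
\end{equation}

\emph{The relations.} Fix $k<\ell$. We prove $\alpha_k\alpha_\ell=\alpha_{\ell+1}\alpha_k$
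on $\cN^{(m)}$ by induction on $m\ge\ell$. The algebra $\cN^{(\ell)}$ is generated by
the elements $\alpha_\ell^j(x)$ with $x\in\cN^{(\ell-1)}$. For these, \eqref{eq:key}
gives
\[
\alpha_k\alpha_\ell\,\alpha_\ell^j(x)=\alpha_{\ell+1}^{j+1}\alpha_k(x)
=\alpha_{\ell+1}\alpha_k\,\alpha_\ell^j(x).
\]
Now let $m\ge\ell$ and $x\in\cN^{(m)}$. Both $\alpha_k(x)$ and $\alpha_\ell(x)$ lie in
$\cN^{(m+1)}$. Applying \eqref{eq:key} twice in each line,
\begin{align*}
\alpha_k\alpha_\ell\,\alpha_{m+1}^j(x)&=\alpha_{m+3}^j\,\alpha_k\alpha_\ell(x),\\
\alpha_{\ell+1}\alpha_k\,\alpha_{m+1}^j(x)&=\alpha_{m+3}^j\,\alpha_{\ell+1}\alpha_k(x).
\end{align*}
The right-hand sides agree by the induction hypothesis, and the elements
$\alpha_{m+1}^j(x)$ generate $\cN^{(m+1)}$. Thus $\rho(g_k)=\alpha_k$ defines a
representation, and $\rho(g_0)|_\cN=\alpha$.

\emph{The fixed point algebras.} Put $\mathcal K_m=L^2(\cN^{(m+1)})\ominus L^2(\cN^{(m)})$.
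Then
\[
L^2(\cM)=L^2(\cN^{(n+1)})\oplus\bigoplus_{m\ge n+1}\mathcal K_m .
\]
The isometry $\alpha_{n+1}$ preserves the first summand, where it acts as $s_{n+1}$.
By Proposition~\ref{prop:step}(iii) it maps $\mathcal K_m$ into $\mathcal K_{m+1}$ for
$m\geq n+1$. So its fixed vectors lie in the first summand, and
Proposition~\ref{prop:step}(ii) yields
\[
\cM^{\alpha_{n+1}}=\cN^{(n)}_n .
\]
These algebras increase with $n$, since $\cN^{(n)}_n=\cN^{(n+1)}_n\subset\cN^{(n+1)}_{n+1}$.
Hence $\cM_n=\cM^{\alpha_{n+1}}=\cN_n^{(n)}$, and in particular $\cM_0=\cN_0$. Repeated
use of Proposition~\ref{prop:step}(i) gives $E_{\cM_n}|_\cN=E_{\cN_n}$.

\emph{The characterization.} If $\kappa$ maps onto $\cN_0$, the representation just
constructed is a maximal implementation of $(\alpha^n\kappa)$. The converse is
Lemma~\ref{lem:rep-tower}.
\end{proof}

\subsection{From the monoid to the group}

\begin{Proposition}\label{prop:group}
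The representation $\rho$ of Theorem~\ref{thm:B} extends to a representation
$\hat\rho\colon F\to\Aut(\hM,\psi)$ on a larger probability space, with
$E_{\hM_n}|_\cM=E_{\cM_n}$ for all $n\ge0$.
\end{Proposition}

\begin{proof}
For $g,h\in F$ write $g\preceq h$ if $hg^{-1}\in F^+$. This preorder is directed
because $F=(F^+)^{-1}F^+$. Take a copy of $\cM$ for each $g\in F$, with connecting
maps $\rho(hg^{-1})$, and let $j_g\colon\cM\to\hM$ be the embeddings into the limit.
Right translations preserve this system. So $\hat\rho(h)j_g=j_{gh^{-1}}$ defines a
representation of $F$ by automorphisms. For $h\in F^+$ we have
$\hat\rho(h)j_e=j_{h^{-1}}=j_e\rho(h)$, and we identify $\cM$ with $j_e(\cM)$.

Let $x\in\cM$. By the mean ergodic theorem, the projection of $x$ onto the fixed
point algebra of $\hat\rho(g_{n+1})$ is the $L^2$-limit of the averages of
$\alpha_{n+1}^i(x)$, which is $E_{\cM_n}(x)$. This element lies in $\hM_n$, which is
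contained in that fixed point algebra. So it equals $E_{\hM_n}(x)$.
\end{proof}

\section{De Finetti theorems for noncommutative Markov processes}\label{sec:deF}

\subsection{The past as a fixed point algebra}

\begin{Proposition}\label{prop:past}
Let $\alpha\in\Aut(\cN,\psi)$ and $\iota_n=\alpha^n\iota_0$ for $n\in\Zset$. There is
a representation $\rho$ of $F^+$ on a probability space $\cM\supset\cN$ with
\[
\rho(g_0)|_\cN=\alpha,\qquad \cM_0=\cM^{\rho(g_1)}=\cA_{(-\infty,0]} .
\]
There is also a representation of $F$ by automorphisms of some $\hM\supset\cN$ in
which $g_0$ extends $\alpha$ and $E_{\hM_0}|_\cN=P_{(-\infty,0]}$.
\end{Proposition}

\begin{proof}
The automorphism $\alpha$ maps $\cN_n=\cA_{(-\infty,n]}$ onto $\cN_{n+1}$, so
$\alpha E_{\cN_n}\alpha^{-1}=E_{\cN_{n+1}}$. Thus we have a commuting tower, and
Theorem~\ref{thm:B} and Proposition~\ref{prop:group} apply.
\end{proof}

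\begin{proof}[Proof of Theorem~\ref{thm:A}]
(c) $\Rightarrow$ (a) is trivial, and (a) $\Rightarrow$ (b) is
Lemma~\ref{lem:rel-markov}. Assume (b), and apply Proposition~\ref{prop:past} to the
bilateral extension. The resulting representation of $F$ implements $\iota$, and
\eqref{eq:markov-bi} says that it is relatively maximal. This proves (c).

The implications (d) $\Rightarrow$ (a) and (b) $\Rightarrow$ (e) always hold. Suppose
that $\iota$ is pyramidally generated and satisfies (e). Put $\cN=\cA_{[0,\infty)}$
and $\cN_n=\cA_{[0,n]}$. Let $x$ be an element \eqref{eq:pyr} with $n=0$ and $p\ge1$.
By the module property, $P_{[0,p-1]}(x)$ arises from $x$ by replacing $\iota_p(c)$
with $\iota_{p-1}(Tc)$. Likewise $P_{[0,p]}\alpha(x)$ arises from $\alpha(x)$ by
replacing $\iota_{p+1}(c)$ with $\iota_p(Tc)$. Hence $P_{[0,p]}\alpha=\alpha P_{[0,p-1]}$
on $\cN_p$. By Lemma~\ref{lem:local} we have a commuting tower with base
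$\iota_0(\cA)$, and Theorem~\ref{thm:B} gives (d).
\end{proof}

The next result removes the tensor dilation hypothesis from the partial converse
in \cite{KK22}.

\begin{Corollary}
Let $\alpha\in\Aut(\cN,\psi)$ and $\iota_n=\alpha^n\iota_0$ for $n\in\Zset$. This
bilateral process satisfies the Markov property \eqref{eq:markov-bi} if and only if
there is a representation $\rho\colon F\to\Aut(\cM,\psi)$ on some $\cM\supset\cN$ with
$\rho(g_0)|_\cN=\alpha$ and $E_{\cM_0}(\cA_{[0,\infty)})=\iota_0(\cA)$.
\end{Corollary}

\begin{proof}
Combine Proposition~\ref{prop:past} with Lemma~\ref{lem:rel-markov}.
\end{proof}

\begin{Remark}
Replace $\cA_{[0,\infty)}$ by $\iota_1(\cA)$ in Lemma~\ref{lem:rel-markov} and in
\eqref{eq:markov-bi}. The same arguments then show that an arbitrary sequence is a
stationary Markov sequence in the one-step sense if and only if it has an
implementation with $E_{\cM_0}\iota_1(\cA)\subset\iota_0(\cA)$.
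\end{Remark}

\begin{Remark}
Some condition on $\cM_0$ is indispensable, because \emph{every} stationary sequence
is partially spreadable. This follows from Proposition~\ref{prop:past}, or simply by
taking $\rho(g_0)=\alpha$ and $\rho(g_k)=\Id$ for $k\ge1$. This elementary observation
answers the question at the end of \cite[Subsection 3.2]{KKW}. It also shows that
the Bernoulli shifts without partial spreadability conjectured in
\cite[Subsection 5.3]{KKW} do not exist.
\end{Remark}

\subsection{Transition operators of maximal sequences}
A map $T$ on $(\cA,\varphi)$ is \emph{factorizable} \cite{AD06} if $T=j_0^*j_1$ for
two embeddings $j_0,j_1$ of $(\cA,\varphi)$ into one probability space. The following
was proved in \cite[Section 5]{KKW} for commutative $\cA$ with separable predual and
for maps with a tensor dilation. The tower in the proof is the free Markov chain of
\cite{AD06,HM11}.

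\begin{Corollary}\label{cor:fact}
A map $T$ on $(\cA,\varphi)$ is the transition operator of a maximal partially
spreadable sequence if and only if it is factorizable.
\end{Corollary}

\begin{proof}
Every transition operator $\iota_0^*\iota_1$ is factorizable. Conversely, let
$T=j_0^*j_1$ with $j_0,j_1\colon\cA\to\cN_1$. Put $\cN_0=j_0(\cA)$, and define
$\alpha\colon\cN_0\to\cN_1$ by $\alpha j_0=j_1$.

Suppose $\cN_{n-1}\subset\cN_n$ and an embedding $\alpha\colon\cN_{n-1}\to\cN_n$ are given.
Let $\cN_{n+1}$ be the amalgamated free product of $\cN_n$ with a second copy
$\kappa(\cN_n)$, where $\kappa(x)$ is identified with $\alpha(x)$ for $x\in\cN_{n-1}$.
Extend $\alpha$ to $\cN_n$ by $\kappa$. Freeness gives
$E_{\cN_n}\alpha=\alpha E_{\cN_{n-1}}$ on $\cN_n$. By Lemma~\ref{lem:local} the inductive
limit is a commuting tower. By Theorem~\ref{thm:B} the sequence $(\alpha^nj_0)$ is
maximal partially spreadable, and its transition operator is $j_0^*j_1=T$.
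\end{proof}

\section{Undecidability of maximal partial spreadability}\label{sec:undec}

All tracial states in this section are faithful and normal, and are denoted by $\tau$.

\subsection{Markov processes from pairs of projections}

\begin{Definition}
Let $S$ be a set with $d<\infty$ elements. A \emph{pair system} is a family of
projections $p_{st},q_{st}$, $s,t\in S$, in a tracial probability space $(\cG,\tau)$,
such that for some numbers $m_s$,
\[
p_{ss}=q_{ss},\qquad \tau(p_{st})=m_s,\qquad\tau(q_{st})=m_t\qquad(s,t\in S).
\]
\end{Definition}

Given a pair system, let $\cL$ and $\cR$ be two copies of $\ell^\infty(S\times\{\pm1\})$
with the uniform trace. Let $e_s\in\cL$ and $f_s\in\cR$ be the indicators of
$\{s\}\times\{\pm1\}$, and let $\varepsilon\in\cL$ and $\delta\in\cR$ be the sign
coordinates. Put
\[
\cC=\cG\otimes M_2\otimes M_2,\qquad \cD=\cL\otimes\cC\otimes\cR .
\]
Let $z_i$ and $r_i$ be the matrices
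$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$ in the $i$-th copy of
$M_2$. Define projections $p,q$ and self-adjoint unitaries $x,y$ in $\cD$ by
\[
p=\sum_{s,t}e_sf_tp_{st},\quad q=\sum_{s,t}e_sf_tq_{st},\quad
x=\varepsilon(1-2r_2p),\quad y=\delta(1-2r_1q).
\]
Consider the four commutative algebras
\[
\cB_0=W^*(x,e_s:s\in S),\quad \cB_1=W^*(z_1),\quad\cB_2=W^*(z_2),\quad
\cB_3=W^*(y,f_t:t\in S).
\]
Put $\cB_i=\Cset$ for all other $i\in\Zset$, and $\cB_I=\bigvee_{i\in I}\cB_i$. Since
$z_ir_iz_i=1-r_i$, we have $(xz_2)^2=1-2p$ and $(yz_1)^2=1-2q$. Hence
\begin{equation}\label{eq:hidden}
p\in\cB_0\vee\cB_2,\qquad q\in\cB_1\vee\cB_3 .
\end{equation}

Let $\pi_k$ be the $k$-th embedding of $\cD$ into the tracial infinite tensor product
$\bigotimes_{\Zset}\cD$, and let $\alpha$ be the shift, $\alpha\pi_k=\pi_{k+1}$. Put
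$\cA=\cB_0\otimes\cB_1\otimes\cB_2\otimes\cB_3$, with the product trace $\varphi$. This
is $\Cset^{16d^2}$ with the uniform state. The \emph{process of the pair system} is
\[
\iota_n(b_0\otimes b_1\otimes b_2\otimes b_3)
=\pi_n(b_0)\,\pi_{n-1}(b_1)\,\pi_{n-2}(b_2)\,\pi_{n-3}(b_3).
\]
Thus $\iota_n=\alpha^n\iota_0$ and $\cA_I=\bigotimes_k\pi_k(\cB_{I-k})$.

\begin{Lemma}\label{lem:pair-markov}
The process of a pair system is a stationary Markov process with transition operator
$\varphi(\cdot)1$. Its distribution depends only on the joint moments of the
individual pairs $(p_{st},q_{st})$.
\end{Lemma}

\begin{proof}
Let $w\in\cB_{[1,3]}$. The trace-preserving automorphism of $\cD$ which reverses the
sign $\varepsilon$ fixes $e_s$ and $w$ and sends $x$ to $-x$. So $\tau(e_sxw)=0$.
Moreover, $w$ is a linear combination of elements $f_th$ and $f_tqh$, where $h$ lies
in the algebra generated by $\delta$ and $M_2\otimes M_2$. The numbers
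\[
\tau(e_sf_th)=d^{-2}\tau(h),\qquad \tau(e_sf_tqh)=d^{-2}m_t\tau(h)
\]
do not depend on $s$, so $\tau(e_sw)=\tau(w)/d$. Thus $E_{\cB_{[1,3]}}$ is scalar on
$\cB_0$. As $z_1$ commutes with $\cB_0$, the algebra $\cB_{[0,1]}$ is spanned by
$\cB_0\cB_1$, and therefore $E_{\cB_{[1,3]}}(\cB_{[0,1]})=\cB_1$. By symmetry,
$E_{\cB_{[0,2]}}$ is scalar on $\cB_3$ and $E_{\cB_{[0,2]}}(\cB_{[2,3]})=\cB_2$.

We have shown $E_{\cB_{(-\infty,i]}}E_{\cB_{[i,\infty)}}=E_{\cB_i}$ for $i=1,2$, and this
is trivial for all other $i$. Taking tensor products gives \eqref{eq:markov-bi}. Also
$E_{\cB_i}E_{\cB_{i+1}}=\tau(\cdot)1$ for all $i$, so $P_{[0,0]}P_{[1,1]}=\tau(\cdot)1$.
Finally, the projections $e_sf_t$ are central in $\cD$. The trace of any word in the
generators of the $\cB_i$ is therefore an average over $(s,t)$ of fixed linear
combinations of moments of $(p_{st},q_{st})$.
\end{proof}

\subsection{Maximality as a moment problem}

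\begin{Proposition}\label{prop:nec}
Suppose the process of a pair system has a maximal implementation on $(\cM,\psi)$.
Then the centralizer of $\psi$ contains projections $a_s$, $s\in S$, with
$\psi(a_sa_t)=\tau(p_{st}q_{st})$ for all $s,t$.
\end{Proposition}

\begin{proof}
Write $\alpha=\rho(g_0)$ and $E_n=E_{\cM_n}$. Identify $\cB_{[0,3]}$ with the copy of
$\pi_0(\cB_{[0,3]})$ in $\cM$, so that $\cB_i\subset\iota_i(\cA)$ for $0\le i\le3$. Put
$\cZ=\alpha(\cM_1)$. By Lemma~\ref{lem:rep-tower},
\[
E_\cZ=\alpha E_1\alpha^*=E_2\,\alpha\alpha^*=\alpha\alpha^*E_2 .
\]
Hence $\psi(uv)=\psi(E_\cZ(u)E_\cZ(v))$ for $u\in\cM_2$ and $v\in\alpha(\cM)$.

We now use maximality twice, together with Lemma~\ref{lem:pair-markov}. Since
$e_s\in\cM_0$ and $\alpha(\cM_0)=\iota_1(\cA)$,
\[
E_\cZ(e_s)=\alpha\alpha^*E_1(e_s)=\alpha E_0\alpha^*(e_s)=P_{[1,1]}(e_s)=1/d .
\]
Since $f_t\in\alpha^2(\cM)$ and $E_2\alpha^2=\alpha^2E_0$, the element $E_2(f_t)$ lies in
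$\alpha^2(\cM_0)=\iota_2(\cA)$. So
\[
E_\cZ(f_t)=E_2(f_t)=P_{[2,2]}(f_t)=1/d .
\]
Therefore $a_s=d\,E_\cZ(e_sp)$ and $b_t=d\,E_\cZ(f_tq)$ are positive contractions. They
lie in the centralizer, because $\sigma^\psi$ commutes with $E_\cZ$ and acts trivially
on the tracial conditioned subalgebra $\cA_{[0,\infty)}$.

By \eqref{eq:hidden} we have $e_sp\in\cM_2$ and $f_tq\in\alpha(\cM)$. It follows that
\[
\psi(a_sb_t)=d^2\tau(e_spf_tq)=\tau(p_{st}q_{st}),\qquad \psi(a_s)=\psi(b_s)=m_s .
\]
In particular $\psi(a_sb_s)=m_s$, and so
\[
\psi\big((a_s-b_s)^2\big)+\psi(a_s-a_s^2)+\psi(b_s-b_s^2)=0 .
\]
All three terms are nonnegative. By faithfulness, $a_s=b_s$ is a projection.
\end{proof}

\begin{Proposition}\label{prop:suf}
Suppose a tracial probability space contains projections $a_s$, $s\in S$, such that
$(a_s,a_t)$ has the same joint moments as $(p_{st},q_{st})$ for all $s,t$. Then the
process of the pair system is maximal partially spreadable.
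\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:pair-markov} we may assume that $p_{st}=a_s$ and $q_{st}=a_t$. Then
$x\in\cL\otimes\cC$ and $y\in\cC\otimes\cR$. Define increasing subalgebras $\cP_i$ and
decreasing subalgebras $\cF_i$ of $\cD$ by
\[
\begin{array}{c|cccccc}
i& <0&0&1&2&3&>3\\ \hline
\cP_i&\Cset&\cB_0&\cB_{[0,1]}&\cL\otimes\cC&\cD&\cD\\
\cF_i&\cD&\cD&\cC\otimes\cR&\cB_{[2,3]}&\cB_3&\Cset
\end{array}
\]
Averaging over $\cL$ gives $E_{\cF_1}(e_s)=1/d$ and $E_{\cF_1}(e_sx)=0$. Hence
$E_{\cF_1}(\cP_1)=\cB_1$, and symmetrically $E_{\cP_2}(\cF_2)=\cB_2$. It follows that
$E_{\cP_i}E_{\cF_i}=E_{\cF_i}E_{\cP_i}=E_{\cB_i}$ for all $i$. For $j>i$ the expectations
$E_{\cP_j}$ and $E_{\cF_i}$ also commute. Indeed, one of them is the identity unless
$(j,i)=(2,1)$, and in that case they average over different tensor factors.

Put $\cP=\bigotimes_k\pi_k(\cP_{-k})$ and $\cN=\bigotimes_k\pi_k(\cF_{-k})$. Then
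$\cP\subset\alpha(\cP)$, $\alpha(\cN)\subset\cN$ and $\cP\cap\cN=\iota_0(\cA)$. For $n\ge0$
the expectation $E_{\alpha^n(\cP)}$ commutes with $E_\cN$. It therefore restricts to the
expectation of $\cN$ onto $\cN_n=\cN\cap\alpha^n(\cP)$. Since
$E_{\alpha^{n+1}(\cP)}\alpha=\alpha E_{\alpha^n(\cP)}$, we obtain a commuting tower with
base $\iota_0(\cA)$. Apply Theorem~\ref{thm:B}.
\end{proof}

\subsection{Encoding the word problem}
A \emph{signed system} $\Sigma$ is a finite set of equations $r=\omega_r1$, where each
$r$ is a nonempty group word in finitely many unitary unknowns and $\omega_r=\pm1$. We
call $\Sigma$ \emph{solvable} if it has a solution in some tracial probability space.
We first replace $\Sigma$ by a triangulation of its presentation complex.

\begin{Lemma}\label{lem:tri}
From $\Sigma$ one can compute a finite set $V$, a family $K$ of three-element subsets
covering $V$, and signs $\omega(\Delta)$, $\Delta\in K$, with the following properties.
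Call a two-element subset of some $\Delta\in K$ an edge, and consider elements $u_{ij}$,
indexed by oriented edges, which satisfy
\begin{equation}\label{eq:flat}
u_{ji}=u_{ij}^*,\qquad u_{ij}u_{jk}=\omega(\Delta)u_{ik}\quad
\text{whenever }\Delta=\{i,j,k\}\in K .
\end{equation}
\begin{enumerate}
\item[(i)] If $\Sigma$ is solvable, then \eqref{eq:flat} has a solution by unitaries in
a tracial probability space.
\item[(ii)] If \eqref{eq:flat} has a solution in a tracial probability space with
$u_{ij}u_{ji}=a_i$ for nonzero projections $a_i$, $i\in V$, then $\Sigma$ is solvable.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that every unknown occurs in an equation. Start with a vertex $o$ and,
for each unknown, an oriented cycle of length three through $o$ with two new vertices.
A word $r$ spells a closed path $o=i_0,i_1,\dots,i_\ell=o$, where $\ell\ge3$ and
$i_\nu\neq i_{\nu+1}$. For each equation add new vertices $j_0,\dots,j_{\ell-1},c$ and
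the triangles
\[
\{i_\nu,i_{\nu+1},j_\nu\},\qquad\{j_\nu,i_{\nu+1},j_{\nu+1}\},\qquad
\{j_\nu,j_{\nu+1},c\}\qquad(\nu\in\Zset/\ell\Zset).
\]
Give $\{j_{\ell-1},j_0,c\}$ the sign $\omega_r$, and all other triangles the sign $1$.

(i) Label the cycle of an unknown by $1$, $1$ and its value. For each equation put
$h_\nu=u_{i_\nu i_{\nu+1}}$ and define, for $0\le\nu<\ell$,
\[
u_{i_\nu j_\nu}=1,\qquad u_{j_\nu i_{\nu+1}}=u_{j_\nu j_{\nu+1}}=h_\nu,\qquad
u_{cj_\nu}=h_0\cdots h_{\nu-1}.
\]
Reversed edges get the adjoints. Relation \eqref{eq:flat} is immediate for all
triangles except $\{j_{\ell-1},j_0,c\}$. There it says $h_0\cdots h_{\ell-1}=\omega_r1$,
which is the given equation.

(ii) The products around the cycles of the unknowns are unitaries in the corner with
unit $a_o$. Put $v_\nu=u_{i_\nu j_\nu}u_{j_\nu c}$. Then $v_\nu^*v_\nu=a_c$ and
$v_\nu v_\nu^*=a_{i_\nu}$. The three triangles with index $\nu$ give
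$u_{i_\nu i_{\nu+1}}=v_\nu v_{\nu+1}^*$, with an extra factor $\omega_r$ if
$\nu=\ell-1$. So the product along the path of $r$ is $\omega_ra_o$, and $\Sigma$ has a
solution in the corner.
\end{proof}

We now attach a pair system to $\Sigma$. Let $n=|V|$, and let $\cG=M_n$ act on
$\Cset^V$, with normalized trace $\tr$. For $\Delta\in K$ choose signs
$\epsilon_\Delta(ij)$ on its three edges with product $\omega(\Delta)$. For
$\Delta,\Delta'\in K$ let $U_{\Delta\Delta'}$ be the identity matrix, with one exception:
if $\Delta\cap\Delta'$ is an edge on which $\epsilon_\Delta$ and $\epsilon_{\Delta'}$ differ,
we change the diagonal entry at one chosen end of this edge to $-1$. Let
\[
S=\big\{(\Delta,\xi):\Delta\in K,\ 0\ne\xi\in\{0,1,2,3,4\}^\Delta\subset\Rset^V\big\},
\]
and write $[\xi]$ for the projection onto $\Cset\xi$. For $s=(\Delta,\xi)$ and
$t=(\Delta',\eta)$ put
\[
p_{st}=[\xi],\qquad q_{st}=[U_{\Delta\Delta'}\eta].
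\]
This is a pair system of rational matrices with $m_s=1/n$.

\begin{Proposition}\label{prop:red}
The process of this pair system is maximal partially spreadable if and only if
$\Sigma$ is solvable.
\end{Proposition}

\begin{proof}
Suppose that $\Sigma$ is solvable, and take unitaries $u_{ij}$ in $(\cW,\tau)$ from
Lemma~\ref{lem:tri}(i). Fix $\Delta\in K$ and $k\in\Delta$. Put $w^\Delta_k=1$, and
$w^\Delta_i=\epsilon_\Delta(ik)u_{ik}$ for the other two $i\in\Delta$. By \eqref{eq:flat},
\begin{equation}\label{eq:gauge}
w_i^\Delta(w_j^\Delta)^*=\epsilon_\Delta(ij)u_{ij}\qquad(i\ne j\text{ in }\Delta).
\end{equation}
For $s=(\Delta,\xi)$ let $v_s\in\cW^V$ be the column with entries $\xi_iw_i^\Delta/|\xi|$
on $\Delta$ and $0$ elsewhere. Then $v_s^*v_s=1$, so $a_s=v_sv_s^*$ is a projection of
trace $1/n$ in $M_n(\cW)$. For $t=(\Delta',\eta)$,
\[
v_s^*v_t=\frac1{|\xi||\eta|}\sum_{i\in\Delta\cap\Delta'}\xi_i\eta_i\,(w_i^\Delta)^*w_i^{\Delta'} .
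\]
If $\Delta\cap\Delta'=\{i,j\}$, then \eqref{eq:gauge} shows that the two unitaries in
this sum differ by the factor $\epsilon_\Delta(ij)\epsilon_{\Delta'}(ij)$. In this case,
and trivially in all others, $v_s^*v_t$ is a unitary times the number
$\gamma=\langle\xi,U_{\Delta\Delta'}\eta\rangle/(|\xi||\eta|)$. Hence
\[
\tau\big((a_sa_t)^k\big)=\gamma^{2k}/n=\tr\big((p_{st}q_{st})^k\big)\qquad(k\ge1).
\]
These numbers, with the traces of the two projections, determine all joint moments.
So Proposition~\ref{prop:suf} applies.

Conversely, suppose that the process is maximal partially spreadable. By
Proposition~\ref{prop:nec} there are projections $a_s$ in a tracial probability space
$(\cW,\tau)$ with $\tau(a_sa_t)=\tr(p_{st}q_{st})$. Let $H_\Delta$ be the space of real
symmetric matrices supported on $\Delta\times\Delta$. It is spanned by the $[\xi]$ with
$(\Delta,\xi)\in S$, and these have the same Gram matrix as the $a_{(\Delta,\xi)}$. So
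there are real linear maps $\Lambda_\Delta\colon H_\Delta\to\cW_{\mathrm{sa}}$ with
$\Lambda_\Delta([\xi])=a_{(\Delta,\xi)}$. They satisfy
\begin{equation}\label{eq:gram}
\tau\big(\Lambda_\Delta(h)\Lambda_{\Delta'}(h')\big)
=\tr\big(h\,U_{\Delta\Delta'}h'U_{\Delta\Delta'}\big)\qquad(h\in H_\Delta,\ h'\in H_{\Delta'}).
\end{equation}

The expression $\Lambda_\Delta(\xi\xi^T)^2-|\xi|^2\Lambda_\Delta(\xi\xi^T)$ is a polynomial
of degree at most four in each coordinate of $\xi\in\Rset^\Delta$. It vanishes on
$\{0,\dots,4\}^\Delta$, and hence identically. Thus $\Lambda_\Delta$ maps all rank one
projections to projections. By \eqref{eq:gram} it preserves their orthogonality. The
spectral theorem gives $\Lambda_\Delta(h^2)=\Lambda_\Delta(h)^2$, so $\Lambda_\Delta$
preserves anticommutators.

We extract partial isometries in the usual way (compare \cite{JR50}). With $e_{ij}$
the matrix units of $M_n$, put
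\[
a_i=\Lambda_\Delta(e_{ii}),\qquad h_{ij}=\epsilon_\Delta(ij)\Lambda_\Delta(e_{ij}+e_{ji}).
\]
These elements do not depend on the choice of $\Delta$, because by \eqref{eq:gram} two
choices give elements at $L^2$-distance zero. For $\Delta=\{i,j,k\}$ the projections
$a_i,a_j,a_k$ are nonzero and orthogonal, and
\[
a_ih_{ij}+h_{ij}a_i=h_{ij},\qquad h_{ij}^2=a_i+a_j,\qquad
h_{ij}h_{jk}+h_{jk}h_{ij}=\omega(\Delta)h_{ik}.
\]
The second identity shows that $h_{ij}$ is supported on $a_i+a_j$. The first then gives
$a_ih_{ij}=h_{ij}a_j$; call this element $u_{ij}$. We have $u_{ij}^*=u_{ji}$ and
$u_{ij}u_{ji}=a_i$. Multiplying the third identity on the left by $a_i$ gives
$u_{ij}u_{jk}=\omega(\Delta)u_{ik}$. By Lemma~\ref{lem:tri}(ii), $\Sigma$ is solvable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By the Novikov--Boone theorem \cite{No55,Bo59} there is a finitely presented group
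$\Gamma$ with undecidable word problem. The words which are trivial in $\Gamma$ are
recursively enumerable, so the nontrivial words are not. For a word $w$ let $\Sigma_w$
consist of the relations of $\Gamma$ and one further equation, with a new unknown $v$:
\[
v\,(wvw^{-1})\,v^{-1}(wv^{-1}w^{-1})=-1 .
\]
If $w=1$ in $\Gamma$, this equation becomes $1=-1$, and $\Sigma_w$ is not solvable.
Suppose $w\ne1$. Take the tracial Clifford von Neumann algebra generated by pairwise
anticommuting self-adjoint unitaries $c_g$, $g\in\Gamma$, and form its crossed product
by the translation action of $\Gamma$. The canonical unitaries and $v=c_e$ solve
$\Sigma_w$, since $wvw^{-1}=c_w$ anticommutes with $c_e$.

By Proposition~\ref{prop:red}, the process attached to $\Sigma_w$ is maximal partially
spreadable exactly if $w\ne1$. Its algebra $\cD$ embeds into a matrix algebra,
preserving the trace, and the generators of $\cB_0,\dots,\cB_3$ become rational
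matrices computable from $w$. So the process lies in the hyperfinite $\mathrm{II}_1$
factor. The remaining properties were shown in Lemma~\ref{lem:pair-markov}.
\end{proof}

\subsection{The size of a maximal implementation}
Even when a maximal implementation exists, it may have to be much larger than the
process. Here we use the negative solution of Connes' embedding problem \cite{JNVWY}.
By \cite[Theorems 2.1 and 3.7]{DP16} it has the following consequence. There is a
finite family $(a_s)$ of projections in a tracial probability space, made up of
partitions of unity, such that $(\tau(a_sa_t))$ is not a limit of the corresponding
arrays for partitions of unity in matrix algebras.

\begin{Corollary}\label{cor:CEP}
There is a maximal partially spreadable sequence which generates a hyperfinite tracial
von Neumann algebra and has the following property. For every maximal implementation
on $(\cM,\psi)$, the centralizer of $\psi$ has no trace-preserving embedding into an
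ultrapower of the hyperfinite $\mathrm{II}_1$ factor.
\end{Corollary}

\begin{proof}
Take the family above, and the pair system $p_{st}=a_s$, $q_{st}=a_t$. Its process is
maximal partially spreadable by Proposition~\ref{prop:suf}. Two projections generate a
type I algebra, so each $\cB_I$ is of type I. Thus
$\cA_{[0,\infty)}=\bigotimes_k\pi_k(\cB_{[-k,\infty)})$ is hyperfinite.

By Proposition~\ref{prop:nec}, the centralizer of any maximal implementation contains
projections with the same second moments as the $a_s$. They again form partitions of
unity, since this is detected by the second moments. If the centralizer embedded into
the ultrapower, these partitions would lift to partitions of unity in matrix algebras,
with converging second moments. This contradicts the choice of $(a_s)$.
\end{proof}

\end{document}
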